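# An optimal bound on the CP-odd composition of the lightest Higgs boson

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Limits on the CP-odd composition of the lightest supersymmetric Higgs boson have so far come mainly from parameter scans. We derive an analytic limit for any two-doublet potential whose quartic part lies between zero and a phase-independent envelope, and we show that its coefficient is optimal. We obtain the envelope for the gluino-axion model and the general MSSM, with top-stop and bottom-sbottom loops and arbitrary squark masses and phases. For a Higgs mass of 125 GeV and nearly degenerate heavy states above 1 TeV, a stop-dominated envelope with maximal Higgs mass 131 GeV allows at most 0.0003%. This is over 500 times below the limit from the known mass sum rule.

## 1 Introduction

The Higgs potential of the minimal supersymmetric model (MSSM) conserves CP at tree level. Squark loops transmit the phases of the soft terms to it and mix the scalars with the pseudoscalar [1]. The resulting mass matrix was computed with the effective potential in [2, 3], for arbitrary squark splittings in [4], and with renormalization group improvement in [5].

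The gluino-axion model [6] addresses the strong CP and $\mu$ problems together. At low energy it is the MSSM with all soft masses proportional to $\mu$. Boz scanned the percentage CP-odd composition $\rho_3$ of its lightest Higgs boson and found $\rho_3\le0.0013\%$ with top-stop loops [7]. After adding sbottom loops and D-terms she found $\rho_3\le0.17\%$, with a strong dependence on the renormalization scale $Q$ [8].

After the Higgs discovery, Li and Wagner [9] maximized the CP-odd component numerically for 2 TeV stops. They observed that the one-loop mixing vanishes where the Higgs mass is maximal, and their scans show a parabola-like boundary in the plane of mass and mixing. Logarithms were resummed for heavy superpartners in [10, 11], and the scenario studied in [11] again gives a small admixture.

The general analytic limit is older. If the diagonal mass-squared entry along the vacuum is at most $m_{\max}^2$, the sum rule of [12, 13] gives

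$$\frac{\rho_3}{100}\le\frac{m_{\max}^2-m_h^2}{m_2^2-m_h^2},\tag{1}$$

where $m_h$ and $m_2$ are the two lowest neutral masses. The mixing is known to fall faster than this, as $1/m_2^4$, but with a coefficient set by the quartic coupling $Z_6$ [14]. In the MSSM that coupling grows with $\mu$ and the trilinear terms. Conditions for a two-doublet potential to be bounded from below are given in [15, 16], and loop-induced instabilities of the MSSM Higgs potential are studied in [17].

Our aim is to bound this coefficient optimally, without reference to $\mu$, the trilinear terms or their phases. The main results are (18) and (21), together with the sum rule (22) for any number of doublets. To our knowledge they are new. The formulation in terms of bilinears follows [15], and the one-loop matrix elements and tadpole cancellation are those of [1, 4]. The polynomial inequality we use is of Bernstein–Szegő type; for a constant envelope it is classical [18].

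Sec. 2 expresses the mass matrix through a quartic form and finds its envelope. Sec. 3 proves the bounds. Sec. 4 evaluates them and compares them with [8, 9], and Sec. 5 summarizes.

## 2 The model

We keep the soft masses $M_{\tilde Q},M_{\tilde t},M_{\tilde b}$ and the complex parameters $\mu,A_t,A_b$ independent. The version of the gluino-axion model studied in [8] is the special case

$$M_{\tilde Q}^2=M_{\tilde t}^2=M_{\tilde b}^2=k_Q^2|\mu|^2,\qquad \mu A_t=\mu A_b=k_t|\mu|^2 .\tag{2}$$

Collect the neutral fields in $\phi=(\phi_d,\phi_u)=\sqrt2\,(H_d^{0*},H_u^0)$, and absorb the relative phase of the vacuum into $\mu$. With $v=246$ GeV,

$$\phi=(v+h+iG^0)\,e_1+(H+iA)\,e_2,\qquad e_1=(c_\beta,s_\beta),\quad e_2=(-s_\beta,c_\beta).\tag{3}$$

Here $A$ is the CP-odd field of [8].

By gauge invariance the potential can be written as $V=F(P)$, a function of the Hermitian matrix $P=\phi\phi^\dagger$. Let $F''$ be its second derivative at the vacuum $\phi_0=ve_1$. For any complex vector $\psi$ define

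$$Z(\psi)=4v^2F''[\psi\psi^\dagger,\psi\psi^\dagger].\tag{4}$$

This is a homogeneous quartic polynomial even when $V$ is not polynomial, and it does not depend on the overall phase of $\psi$. For a renormalizable potential it is $8v^2$ times the quartic term.

Write the first derivative as $F'[X]={\rm Tr}\,\Gamma X$. The mass-squared matrix between field directions $x$ and $y$ is

$$M^2(x,y)=2\,{\rm Re}\,(y^\dagger\Gamma x)+F''[\phi_0x^\dagger+x\phi_0^\dagger,\ \phi_0y^\dagger+y\phi_0^\dagger].\tag{5}$$

The minimum conditions, including the CP-odd one, read $\Gamma e_1=0$. Therefore

$$M^2(e_1,y)=\frac14\,\frac{d}{dt}Z(e_1+ty)\Big|_{t=0}.\tag{6}$$

We abbreviate $z=M^2_{hh}=Z(e_1)$ and $\xi=M^2_{hA}=M^2(e_1,ie_2)$.

Let the eigenvalues in the basis $(h,H,A)$ be $m_h^2<m_2^2\le m_3^2$. Let $o$ and $u$ be the unit eigenvectors of the lightest and the heaviest state. Then

$$M^2=m_2^2\,{\bf 1}-g\,oo^T+\sigma\,uu^T,\qquad g=m_2^2-m_h^2,\quad\sigma=m_3^2-m_2^2.\tag{7}$$

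The percentage CP-odd composition is $\rho_3=100\,o_A^2$, and the total misalignment is $\epsilon=1-o_h^2\ge o_A^2$. As in [8], masses and mixings refer to this zero-momentum matrix.

We now compute $Z$ at one loop. For $q=t,b$ put $\phi_t=\phi_u$, $\phi_b=\phi_d$, $Y_t=m_t^2/s_\beta^2$ and $Y_b=m_b^2/c_\beta^2$, and let $D=M_Z^2(|\phi_d|^2-|\phi_u|^2)/v^2$. The squark masses are $m^2_{\tilde q_{1,2}}=S_q\mp\sqrt{R_q}$, where $R_q=r_q^2+w_q$ and

$$
\begin{aligned}
S_q&=\tfrac12(M_{\tilde Q}^2+M_{\tilde q}^2)+Y_q|\phi_q|^2/v^2+\tfrac12T_{3q}D,\\
r_q&=\tfrac12(M_{\tilde Q}^2-M_{\tilde q}^2)+\tfrac12(T_{3q}-2e_qs_W^2)D,\\
w_t&=Y_t|A_t\phi_u-\mu^*\phi_d|^2/v^2,\qquad w_b=Y_b|A_b^*\phi_d-\mu\phi_u|^2/v^2 .
\end{aligned}\tag{8}
$$

All quantities in (8) are affine functions of $P$. Up to terms linear in $P$, the potential is

$$V=\frac{v^2D^2}{8M_Z^2}+\frac{3}{16\pi^2}\sum_q\Big[G(S_q,R_q)-2\gamma\big(Y_q|\phi_q|^2/v^2\big)\Big],\tag{9}$$

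with $\gamma(x)=\frac12x^2(\ln\frac{x}{Q^2}-\frac32)$ and $G=\gamma(S+\sqrt R)+\gamma(S-\sqrt R)$.

For each squark pair let $\Pi(t)=(t+m_{\tilde q_1}^2)(t+m_{\tilde q_2}^2)$ and $\ell=\ln(m_{\tilde q_1}^2m_{\tilde q_2}^2/Q^4)$. Define the positive functions

$$L=\int_0^\infty\frac{dt}{\Pi}\le\frac1{m_{\tilde q_1}m_{\tilde q_2}},\qquad K=\int_0^\infty\frac{t\,dt}{\Pi^2}=\frac{SL-1}{2R}\le\frac1{6m_{\tilde q_1}^2m_{\tilde q_2}^2}.\tag{10}$$

The inequalities follow from $\Pi\ge(t+m_{\tilde q_1}m_{\tilde q_2})^2$. Differentiation gives

$$G_{SS}=\ell,\qquad G_{SR}=L,\qquad G_{RR}=-K,\qquad 2G_R=f\equiv\ell+2SL-2.$$

Here $f$ is the scale-dependent loop function of [8].

Let a dot denote the derivative with respect to $P$ in the direction $v^2\psi\psi^\dagger$. Then $\dot R=2r\dot r+\dot w$ and $\ddot R=2\dot r^2$. With $c_0=3/(4\pi^2v^2)$,

$$Z=M_Z^2(|\psi_d|^2-|\psi_u|^2)^2+c_0\sum_q\Big[\ell_q\dot S_q^2+2L_q\dot S_q\dot R_q-K_q\dot R_q^2+f_q\dot r_q^2-2Y_q^2|\psi_q|^4\ln\frac{m_q^2}{Q^2}\Big].\tag{11}$$

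At given squark masses, $\mu$ and $A_q$ appear only in $\dot R_q$. Completing the square gives

$$Z=U-c_0\sum_qK_q\Big(\dot R_q-\frac{L_q}{K_q}\dot S_q\Big)^2\le U,\tag{12}$$

where

$$U=M_Z^2(|\psi_d|^2-|\psi_u|^2)^2+c_0\sum_q\Big[\Big(\ell_q+\frac{L_q^2}{K_q}\Big)\dot S_q^2+f_q\dot r_q^2-2Y_q^2|\psi_q|^4\ln\frac{m_q^2}{Q^2}\Big].\tag{13}$$

We call $U$ the envelope. It is a quadratic form in $|\psi_u|^2$ and $|\psi_d|^2$, and it depends on the soft terms only through the squark masses. No expansion in $v$ or in the squark splittings has been made.

If the D-terms are dropped inside the loops, (13) reduces to

$$
\begin{aligned}
U&=M_Z^2(|\psi_d|^2-|\psi_u|^2)^2+\Delta_t|\psi_u|^4+\Delta_b|\psi_d|^4,\\
\Delta_q&=c_0Y_q^2\Big[\ln\frac{m_{\tilde q_1}^2m_{\tilde q_2}^2}{m_q^4}+\frac{L_q^2}{K_q}\Big].
\end{aligned}\tag{14}
$$

With $\tau=\ln(m_{\tilde q_2}/m_{\tilde q_1})$ one has $K/L^2=(\tau\coth\tau-1)/2\tau^2=\sum_{n\ge1}(\tau^2+n^2\pi^2)^{-1}$. Thus $L^2/K$ increases from 6 and stays below 6.1 for mass ratios up to 1.6. The quantity $\Delta_t$ is the familiar maximal-mixing correction to $m_h^2$.

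The form (14) also survives QCD corrections to the quartic couplings. Keep only the top Yukawa coupling $h_t$, and only coloured fields inside the loops. The background then enters only through $\phi_u$ and $A_t\phi_u-\mu^*\phi_d$. By homogeneity and phase invariance, the loop part of $Z$ is

$$|\psi_u|^4\,\Delta(A_t-\mu^*\psi_d/\psi_u),$$

where $\Delta(X)$ is the correction to $m_h^2$ at large $\tan\beta$, for complex stop mixing $X$ and fixed $h_t$. Hence (14) is an envelope with $\Delta_t=\sup_X\Delta(X)$ and $\Delta_b=0$ whenever this supremum is finite. This holds at any order in $\alpha_s$, for any gluino phase and any squark flavour mixing.

We also need the entries linking $A$ to an arbitrary CP-even direction $x$. Since $\Gamma\propto e_2e_2^\dagger$ is real, the first term of (5) does not contribute. Along $A$ only $w_q$ changes at first order, with $\partial_Aw_q=2Y_q\,{\rm Im}(\mu A_q)/v$. Therefore

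$$M^2_{xA}=c_0\sum_qY_q\,{\rm Im}(\mu A_q)\,\frac v2\big(L_q\,\partial_xS_q-K_q\,\partial_xR_q\big).\tag{15}$$

This has no explicit dependence on $Q$. For heavy degenerate stops and $x=h$ it reproduces Eq. (8) of [9].

## 3 Bounds on the CP-odd composition

The argument of this section does not use the loop expansion. Its hypothesis is that, for all $\psi$,

$$0\le Z(\psi)\le U(\psi)=U_u|\psi_u|^4+2U_m|\psi_u|^2|\psi_d|^2+U_d|\psi_d|^4 .\tag{16}$$

For the MSSM at one loop, the right inequality is (12). The left one is necessary for a renormalizable potential to be bounded from below. In the MSSM with heavy squarks it is this stability condition for the effective two-doublet theory. If the squarks are not much heavier than the Higgs bosons it is a separate assumption, which we relax below.

Define

$$U_\beta=U(e_1),\qquad\Lambda=\tfrac12\big(\sqrt{U_uU_d}+U_m\big),\tag{17}$$

and take both to be positive. We will show that every potential obeying (16) satisfies

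$$\boxed{\ \xi^2\le\Lambda\,z\Big(1-\frac{z}{U_\beta}\Big)\ }\tag{18}$$

and that equality can occur for every envelope and every $z$ between $0$ and $U_\beta$.

We begin with a fact about polynomials. A polynomial $T(t)$ of degree at most four that is non-negative on the real line can be written as $|p_0+p_1t+p_2t^2|^2$ with complex $p_i$. Then

$$T'(0)=2\,{\rm Re}(p_0^*p_1),\qquad T(1)+T(-1)=2|p_0+p_2|^2+2|p_1|^2,$$

so that $T'(0)^2\le2T(0)[T(1)+T(-1)]$.

Now let $0\le T\le E$, where $E$ also has degree at most four and $E'(0)=0$. Apply the last inequality to $T$ and to $E-T$. Multiply the two results by $E(0)-T(0)$ and $T(0)$ respectively, and add. This gives

$$E(0)\,T'(0)^2\le2\,T(0)\,[E(0)-T(0)]\,[E(1)+E(-1)].\tag{19}$$

To prove (18), choose $\alpha>0$ and consider the line

$$\psi(t)=\big(c_\beta(1-i\alpha t),\ s_\beta(1+it/\alpha)\big).$$

Set $T(t)=Z(\psi(t))$ and $E(t)=U(\psi(t))$. The polynomial $E$ is even, with $E(0)=U_\beta$, and $T(0)=z$. The tangent vector is

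$$\psi'(0)=i\,(s_\beta^2/\alpha-c_\beta^2\alpha)\,e_1+iN\,e_2,\qquad N=s_\beta c_\beta(\alpha+1/\alpha).$$

Its first term is an overall phase rotation and leaves $Z$ unchanged, so (6) gives $T'(0)=4N\xi$.

At $t=\pm1$ we have $|\psi_u|^2|\psi_d|^2=N^2$ and $|\psi_u|^2/|\psi_d|^2=x\equiv\tan^2\beta/\alpha^2$. Hence $E(\pm1)=N^2(U_ux+2U_m+U_d/x)$, and (19) becomes

$$U_\beta\,\xi^2\le\tfrac14\,z\,(U_\beta-z)\,(U_ux+2U_m+U_d/x).$$

As $\alpha$ varies, $x$ takes every positive value. The infimum of the last factor is $4\Lambda$, which proves (18).

To see that (18) is optimal, note that $U=|\vec a|^2$ for the three bilinears

$$\vec a(\psi)=\Big(2\sqrt\Lambda\,{\rm Re}\,\psi_d^*\psi_u,\ \ 2\sqrt\Lambda\,{\rm Im}\,\psi_d^*\psi_u,\ \ \sqrt{U_u}\,|\psi_u|^2-\sqrt{U_d}\,|\psi_d|^2\Big).$$

Take the unit vector $\vec n=\cos\omega\;\vec a(e_1)/\sqrt{U_\beta}+\sin\omega\,(0,1,0)$ and the potential

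$$V=\frac1{8v^2}\big[\vec n\cdot\vec a(\phi)-\vec n\cdot\vec a(\phi_0)\big]^2+\frac{m_0^2}{2}\,|e_2^\dagger\phi|^2 .\tag{20}$$

It has a global minimum at $\phi_0$, and $Z=(\vec n\cdot\vec a)^2$ obeys (16). The derivative of $\vec a$ along $ie_2$ is $(0,2\sqrt\Lambda,0)$. Thus $z=U_\beta\cos^2\omega$ and $\xi=\sqrt{\Lambda U_\beta}\,\sin\omega\cos\omega$, and (18) is an equality.

We next turn (18) into a statement about the mass eigenstates. Let $m_{\max}^2$ be any number not smaller than $U_\beta$. Suppose that $m_2>m_{\max}$ and that $\eta\equiv2m_h^2/m_{\max}^2-1$ is positive. For $m_h=125$ GeV the latter holds up to $m_{\max}=176$ GeV. Then

$$\boxed{\ \frac{\rho_3}{100}\le\Big(\Lambda+\frac{\sigma^2}{\eta g}\Big)\frac{m_h^2\,(m_{\max}^2-m_h^2)}{m_{\max}^2\,(m_2^2-m_h^2)(m_2^2-m_{\max}^2)}\ }\tag{21}$$

For the proof, read off from (7) that

$$z=m_h^2+g\epsilon+\sigma u_h^2,\qquad\xi=-g\,o_ho_A+\sigma u_hu_A,\qquad u_h^2\le\epsilon .$$

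The first relation and $z\le m_{\max}^2$ give $o_h^2\ge(m_2^2-m_{\max}^2)/g$. The other two give $g|o_ho_A|\le|\xi|+\sigma\sqrt\epsilon$.

In (18) we may replace $U_\beta$ by $m_{\max}^2$. The resulting function of $z$ is concave, so it lies below its tangent at $m_h^2$. Using $z-m_h^2\ge g\epsilon$, we find

$$\xi^2+\Lambda\eta g\,\epsilon\le\Lambda\,m_h^2\,(1-m_h^2/m_{\max}^2).$$

By the Cauchy–Schwarz inequality,

$$g^2o_h^2o_A^2\le\Big(1+\frac{\sigma^2}{\Lambda\eta g}\Big)\big(\xi^2+\Lambda\eta g\,\epsilon\big).$$

These two inequalities and the lower limit on $o_h^2$ give (21).

In the decoupling limit $\sigma$ stays of order $v^2$, so the term $\sigma^2/\eta g$ disappears. For $m_{\max}^2=U_\beta$, the potential (20) saturates (21) asymptotically as $m_0\to\infty$.

The stability assumption can be relaxed. There is always a $W\ge0$ with $Z\ge-W|\psi|^4$. Adding $W|\psi|^4$ to both $Z$ and $U$ restores (16) and does not change $\xi$. Thus (18) and (21) remain true when $U_u$, $U_d$, $U_m$, $z$, $m_{\max}^2$ and the three squared masses are all increased by $W$.

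The same method gives a sum rule for any number of doublets, since (4)–(6) do not depend on that number. Assume only that $0\le Z\le m_{\max}^2|\psi|^4$. For a unit vector $y$ orthogonal to $e_1$, use (19) with $T=Z(e_1+ty)$ and $E=m_{\max}^2(1+t^2)^2$. The result is

$$[M^2(e_1,y)]^2\le z\,(m_{\max}^2-z).$$

Choose $y$ along the off-diagonal part of the $h$ row of $M^2$. It follows that the $hh$ entry of $(M^2)^2$ is at most $m_{\max}^2z$. In terms of the couplings $\kappa_k$ of the neutral states to $ZZ$, normalized to the Standard Model, this says

$$\sum_k\kappa_k^2\,m_k^4\le m_{\max}^2\sum_k\kappa_k^2\,m_k^2 .\tag{22}$$

The tree-level MSSM satisfies (22) as an equality with $m_{\max}=M_Z$. Since $x(x-m_{\max}^2)$ increases for $x\ge m_{\max}^2$, we obtain for $m_2>m_{\max}$

$$\frac{\rho_3}{100}\le\epsilon\le\frac{m_h^2\,(m_{\max}^2-m_h^2)}{(m_2^2-m_h^2)(m_2^2+m_h^2-m_{\max}^2)}.\tag{23}$$

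This improves on (1) by a factor of about $m_h^2/m_2^2$, and it limits the CP-even mixing as well.

## 4 Numerical Analysis

No scan is needed, and all our numbers come from direct substitution in the formulae above. We use $M_Z=91.2$ GeV and $c_0=1.256\times10^{-6}\ {\rm GeV}^{-2}$.

For the envelope (14) we have $U_u=M_Z^2+\Delta_t\equiv m_{\max}^2$, $U_d=M_Z^2+\Delta_b$ and $U_m=-M_Z^2$. Hence

$$\Lambda=\tfrac12M_Z(m_{\max}-M_Z)\quad(\Delta_b=0),\qquad\Lambda=\tfrac12(m_{\max}^2-M_Z^2)\quad(\Delta_b=\Delta_t).\tag{24}$$

An envelope can always be raised, so the second value covers every $\Delta_b\le\Delta_t$. The table gives upper limits on $\rho_3$ in percent, rounded upwards, for $m_h=125$ GeV, $m_2\ge1$ TeV and $\sigma\le(100\ {\rm GeV})^2$.

| $m_{\max}$ (GeV) | Known limit (1) | Any number of doublets (23) | With sbottoms (21) | Stops only (21) |
|---|---|---|---|---|
| 128 | 0.078 | 0.0013 | 0.00031 | 0.00014 |
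| 131 | 0.16 | 0.0025 | 0.00066 | 0.00029 |
| 140 | 0.41 | 0.0064 | 0.0020 | 0.00079 |

Each entry is a strict limit for the stated envelope. Which row applies to a given spectrum depends on the order at which the envelope is computed.

As an example at one loop, take running masses $m_t=150$ GeV and $m_b=2.7$ GeV, with $6\le\tan\beta\le45$. Let each squark pair have a geometric mean mass below 2 TeV and a mass ratio below 1.6. Then (14) gives $\Delta_t<1.11\times10^4$ and $\Delta_b<9\times10^3\ {\rm GeV}^2$, so the last row applies. The higher-order calculation in [9] finds a maximal mass of about 131 GeV for 2 TeV stops. Using that value as $m_{\max}$ is an estimate, because it includes corrections that do not have exactly the form (14).

For a charged Higgs mass of 400 GeV, the largest amplitude found in [9] is $|o_A|=2.81\%$, at $m_h=122.6$ GeV. We take the stop envelope with $m_{\max}=131$ GeV, and set $m_2=375$ GeV and $\sigma=(100\ {\rm GeV})^2$ to leave room for radiative shifts. Then (21) gives $|o_A|\le1.9\%$, which is less than half as much in $\rho_3$.

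The two results do not conflict. The maxima of [9] have $|\mu|=|A_t|=3M$, where $M$ is the stop mass. One D-flat direction then has $|A_t-\mu^*\psi_d/\psi_u|=6M$, and there the top-stop terms of (11) give

$$Z\simeq\tfrac14c_0Y_t^2\big[\ln(M^4/m_t^4)+72-216\big]<0.$$

At one loop these points therefore violate the stability condition in (16).

The bound is also close to what the MSSM itself can reach. Take heavy degenerate stops and large $\tan\beta$, and neglect sbottoms and the D-terms in the loops. Let $c_0Y_t^2=550\ {\rm GeV}^2$, $\ln(M^4/m_t^4)=10$, $|A_t|=\sqrt2M$, $|\mu|=2M$ and $\arg(\mu A_t)=\pi/2$. With $t=|\psi_d/\psi_u|$ and $x=|A_t-\mu^*\psi_d/\psi_u|^2/M^2$,

$$Z\ge c_0Y_t^2\,|\psi_u|^4\big[15(t^2-1)^2+16-(x-6)^2/6\big].$$

Since $x\le(\sqrt2+2t)^2\le5+7t^2$, we have $|x-6|\le6+7|t^2-1|$. The Cauchy–Schwarz inequality and $\frac{36}{16}+\frac{49}{15}<6$ then show that $Z\ge0$. This point has $\sqrt z=125.1$ GeV and $|\xi|=1.04\times10^3\ {\rm GeV}^2$, while (18) allows $1.56\times10^3\ {\rm GeV}^2$. In the decoupling limit it reaches 44% of the bound on $\rho_3$.

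Finally we return to the gluino-axion model and the scale dependence found in [8]. The $Q$-dependent part of the entry $c_\beta\Delta_{13}+s_\beta\Delta_{23}$ given there is proportional to $\sum_qY_qf_q\,{\rm Im}(\mu A_q)$. This combination is the one-loop CP-odd tadpole,

$$\frac1v\frac{\partial V_{\rm 1-loop}}{\partial A}=\frac{c_0}{4}\sum_qY_qf_q\,{\rm Im}(\mu A_q).\tag{25}$$

At a minimum it is cancelled by the imaginary part of the soft Higgs mixing term [1], and so it is absent from (15). Left in, its stop part alone reaches about $7\times10^4\ {\rm GeV}^2$ for $|\mu|=|A_t|=M_{\tilde Q}=1$ TeV and $Q=175$ GeV.

In this model a limit also follows without any stability assumption. Ref. [8] takes the constants in (2) to be of order one, and we use $k_Q=|k_t|=1$ as in [7]. Let $m_t=175$ GeV, $m_b\le5$ GeV, $4\le\tan\beta\le30$, $0.5\le|\mu|/{\rm TeV}\le1$ and $175\le Q/{\rm GeV}\le1200$, with any phase.

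The diagonal stop entries exceed $|\mu|^2+0.9m_t^2$, and $w_t\le1.57m_t^2|\mu|^2$. The diagonal sbottom entries exceed $|\mu|^2$, and $w_b\le0.1|\mu|^4$. Hence $m_{\tilde t_1}^2m_{\tilde t_2}^2\ge|\mu|^4$ and $m_{\tilde b_1}^2m_{\tilde b_2}^2\ge0.9|\mu|^4$. For the gradient in the two CP-even fields, (8) gives

$$\frac v2|\nabla S_t|\le\frac{m_t^2}{s_\beta},\qquad\frac v2|\nabla S_b|\le\frac{m_b^2}{c_\beta}+\frac{M_Z^2}{4},\qquad\frac v2|\nabla R_q|\le2Y_q|\mu|^2+\frac{M_Z^4}{8}.$$

We insert these and (10) in (15), with $Y_t\le3.26\times10^4$ and $Y_b\le2.26\times10^4\ {\rm GeV}^2$. The stops contribute less than $1740\ {\rm GeV}^2$ and the sbottoms less than $330\ {\rm GeV}^2$, so

$$\xi^2+(M^2_{HA})^2<(2100\ {\rm GeV}^2)^2 .$$

The left side is the variance of the squared mass in the state $A$, which is at least $g^2o_A^2(1-o_A^2)$.

The same estimates bound the sum in (11) at $\psi=e_1$ by $18.2\,m_t^4$, so $m_h^2\le z<3\times10^4\ {\rm GeV}^2$. For $m_2\ge500$ GeV this implies $o_A^2\le z/g<1/2$, which excludes the branch with $o_A^2$ near one. We conclude that

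$$\rho_3<0.01\%\quad(m_2\ge500\ {\rm GeV}),\qquad\rho_3<0.0005\%\quad(m_2\ge1\ {\rm TeV}).\tag{26}$$

These limits include the sbottom loops and the D-terms. They are consistent with the scale-independent scan of [7], and they replace the 0.17% of [8] for these parameters.

## 5 Conclusion

We have bounded the CP-odd composition of the lightest Higgs boson analytically. Our findings are the following.

1. Every two-doublet potential whose quartic form lies between zero and a phase-independent envelope obeys (18) and (21). The first inequality is optimal, and the second is optimal in the decoupling limit.

2. In the MSSM the one-loop envelope depends on the soft terms only through the squark masses, and its form persists under QCD corrections. For $m_h=125$ GeV, $m_{\max}=131$ GeV, $m_2\ge1$ TeV and $\sigma\le(100\ {\rm GeV})^2$, stability limits $\rho_3$ to 0.0003%. With sbottom effects as large as those of the stops, the limit is 0.0007%.

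3. For any number of doublets, the sum rule (22) improves the known limit (1) on the total misalignment by a full power of $m_h^2/m_2^2$.

4. The strong scale dependence reported for the gluino-axion model comes from an uncancelled CP-odd tadpole. Once it is removed, the limits (26) hold over the whole range of $Q$.

These statements concern the zero-momentum mass matrix. Momentum-dependent self-energies and CP-violating vertex corrections are separate effects, which we have not bounded.
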